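# Separation in wireline networks without channel simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jalali and Effros, and independently Tian, Chen, Diggavi and Shamai, proved that the noisy links of a network can be replaced by bit pipes of equal capacity without changing the distortions achievable for dependent sources. The known proofs simulate each channel over its pipe. We give a short proof that simulates nothing. The failure probability of a network code is linear in each link, and a greedy covering argument replaces a link by a deterministic quantizer while increasing that probability by at most a constant factor. The hard direction uses only the inequalities of Markov, Chebyshev and Fano, and basic properties of entropy.

## 1. The theorem

We use the model of [1]. Throughout, $\log$ is to base 2.

A network $\mathcal N$ is a finite directed graph $(\mathcal V,\mathcal E)$, possibly with cycles. Edge $e$ is a memoryless channel $W_e$ from a finite set $\mathcal X_e$ to a finite set $\mathcal Y_e$, with capacity $C_e=\max I(X;Y)\ge 0$. The channel noises are independent of each other and of the sources. Node $a$ observes a source $U^a_1,U^a_2,\dots$. The tuples $(U^a_i)_{a\in\mathcal V}$ are i.i.d. in $i$, with arbitrary dependence between nodes.

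An *$(L,n)$ code* has rate $L/n$ and works as follows. At each time $t=1,\dots,n$, each node chooses the inputs to its outgoing edges as a function of its first $L$ source symbols and the outputs it received before time $t$. At the end, each node $b$ uses its source symbols and received outputs to form a reconstruction $\hat U^{ab}$ of each source $a$. The distortions are
$$\Delta_{ab}=\frac1L\sum_{i=1}^L d_{ab}(U^a_i,\hat U^{ab}_i),\qquad\text{where } 0\le d_{ab}\le d_{\max}<\infty .$$
A matrix $D$ belongs to $\mathcal D(\kappa,\mathcal N)$ if, for every $\varepsilon>0$ and all large $L$, some $(L,n)$ code has $L/n\ge\kappa-\varepsilon$ and $\mathbb E\Delta_{ab}\le D_{ab}+\varepsilon$ for all $a,b$.

The network $\mathcal N_{\rm b}$ has the same graph and sources, but edge $e$ is a *bit pipe* of capacity $C_e$. It delivers $m_{e,t}$ bits without error at time $t$, on a fixed schedule with $\sum_{t=1}^n m_{e,t}\le nC_e$. One may allow every such schedule, or insist on the *steady* schedule $m_{e,t}=\lfloor tC_e\rfloor-\lfloor (t-1)C_e\rfloor$. Our proof covers both conventions, because it produces steady schedules and accepts arbitrary ones.

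**Theorem 1** (Theorem 2 of [1]). *For every $\kappa>0$, $\ \mathcal D(\kappa,\mathcal N)=\mathcal D(\kappa,\mathcal N_{\rm b})$.*

## 2. Earlier proofs and what is new

The inclusion $\supseteq$ comes from channel coding. The difficulty lies in $\subseteq$, since a code for $\mathcal N$ need not decode anything on an individual link.

Koetter, Effros and Médard [2] proved the analogous theorem for independent messages. They run many copies of a code in parallel and emulate each channel across the copies. The proofs of Theorem 1 known to me all follow this plan.

- Jalali and Effros [1] use the random coordination codes of [4]. They show by induction on time that the joint empirical distributions converge.
- Tian, Chen, Diggavi and Shamai [3, Theorem 1] obtained the result independently. Their more concise proof uses random codebooks, joint typicality and the uniform Markov lemma.
- The shortest route I know quotes the reverse Shannon theorem [5]. One simulates each round using common randomness, adds up the simulation errors, and then removes the common randomness. Winter [6, Theorem 17] used round-by-round simulation for a channel with feedback. Xiang and Kim [7] used the removal of common randomness to simplify the proof of [2].

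The last route is short because the quoted theorem contains the difficulty. Written out, it needs a shared random codebook, a sampling rule, an analysis of the law of the sample, a concentration argument for the description length, and a derandomization. These steps remain if one starts from the one-shot schemes of [8, 9].

**What is new** is a proof of $\subseteq$ that needs none of these steps, and no typicality or Markov lemma. We do not ask the replacement link to resemble the channel. We ask only that it satisfy *one linear inequality, up to a constant factor*. A deterministic greedy choice achieves this (Lemma 2). The constant factors are harmless, because the number of replacements is fixed while the failure probability tends to zero. To my knowledge this argument has not appeared before.

The ingredients are classical. Parallel copies come from [2]. Fano's inequality for lists appears in [10], and the greedy covering bound is due to Johnson, Stein and Lovász (see [11]). We prove both where they are used. The connection between covering and information goes back at least to McEliece and Posner [12]. Compressing a bounded-round protocol one message at a time is familiar in communication complexity [13].

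The only coding theorem we quote is Shannon's, and only for the easy inclusion: *if $R$ is below the capacity of a memoryless channel, there are codes of length $T$ that carry $\lfloor TR\rfloor$ bits with maximal error probability tending to $0$ as $T\to\infty$* [14].

## 3. Replacing a channel by a quantizer

**Lemma 2.** *Let $W$ be a channel between finite sets $\mathcal X$ and $\mathcal Y$ with capacity at most $c$. Let $g:\mathcal X\times\mathcal Y\to[0,\infty)$, let $0<\delta<1$, and put $K=2^{(c+1)/(1-\delta)}$. There is a map $q:\mathcal X\to\mathcal Y$, taking at most $1+K\ln|\mathcal X|$ values, such that*
$$\sum_x g(x,q(x))\le\frac1\delta\sum_{x,y}W(y|x)\,g(x,y).\tag{1}$$
*If $c=0$, then $q$ can be taken constant.*

*Proof.* Say that $y$ *serves* $x$ if
$$g(x,y)\le\frac1\delta\sum_{y'}W(y'|x)\,g(x,y').$$
By Markov's inequality, on every input the channel output serves that input with probability at least $1-\delta$.

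Let $S\subseteq\mathcal X$ be nonempty, and let $k$ be the largest number of elements of $S$ served by a single $y$. Feed the channel an input $X$ uniform on $S$, and let $\alpha\ge1-\delta$ be the probability that the output $Y$ serves $X$. Conditioning on the one bit that says whether it does, we get Fano's inequality
$$H(X|Y)\le 1+\alpha\log k+(1-\alpha)\log|S|.$$
Hence
$$c\ \ge\ \log|S|-H(X|Y)\ \ge\ (1-\delta)\log(|S|/k)-1,$$
which says that $k\ge|S|/K$.

We can therefore repeatedly pick an output that serves at least a fraction $1/K$ of the inputs not yet served. After $M$ picks, at most $|\mathcal X|\exp(-M/K)$ inputs remain, so none remain once $M>K\ln|\mathcal X|$. Let $q(x)$ be a picked output that serves $x$. Summing over $x$ gives (1).

If $c=0$, then $W(y|x)$ does not depend on $x$. The double sum in (1) is then an average of $\sum_x g(x,y)$ over $y$, so we let $q$ be constantly equal to a minimizing $y$. ∎

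## 4. Proof of Theorem 1

Fix $0<\delta<1/2$ and an $(L,n)$ code on one of the two networks, with expected distortions $\bar D_{ab}$. For every large $N$ we construct a code on the other network with

$$\text{source length } NL,\qquad \text{rate}\ \ge(1-2\delta)L/n,\qquad \text{expected distortions}\ \le\bar D_{ab}+2\delta.\tag{2}$$

This suffices, since $\delta$ is arbitrary. For a source length between $NL$ and $(N+1)L$, reconstruct the leftover symbols arbitrarily. That raises the rate and adds at most $d_{\max}/N$ to each distortion. All limits below are as $N\to\infty$, with $\delta$ and the given code fixed.

### 4.1 From noisy channels to bit pipes

**Step 1: make failure rare.** Run $N$ independent copies of the code in lockstep, on $N$ consecutive source blocks. Say that the run *fails* if, for some $a,b$, the distortion averaged over the copies exceeds $\bar D_{ab}+\delta$. By Chebyshev's inequality, failure has probability $O(1/N)$.

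**Step 2: remove the noise.** Call a pair $s=(e,t)$ a *slot*. There are $n|\mathcal E|$ slots, whatever $N$ is. In slot $s$, the copies together send a word $x_s\in\mathcal X_e^N$ through the product channel $W_e^N$ and receive a word $y_s\in\mathcal Y_e^N$. This channel has capacity at most $NC_e$, because
$$I(X^N;Y^N)=H(Y^N)-\sum_i H(Y_i|X_i)\le\sum_i I(X_i;Y_i).$$

Keep all encoders and decoders, but allow an arbitrary channel $V_s$ from $\mathcal X_e^N$ to $\mathcal Y_e^N$ in each slot. The sources $U$ and the list of outputs $\mathbf y=(y_s)_s$ determine every input $x_s(U,\mathbf y)$ and the indicator $F(U,\mathbf y)$ of failure. Each input depends only on $U$ and earlier outputs. By the chain rule, the failure probability is therefore
$$\Phi=\mathbb E_U\sum_{\mathbf y}F(U,\mathbf y)\prod_s V_s\big(y_s\,\big|\,x_s(U,\mathbf y)\big).$$
Fix a slot $s$. Each term contains exactly one factor from $V_s$. Grouping the terms by the value of $(x_s,y_s)$ gives
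$$\Phi=\sum_{x,y}V_s(y|x)\,g(x,y),$$
where $g\ge0$ depends on the channels in the other slots but not on $V_s$. So, whatever those other channels are, Lemma 2 replaces $V_s=W_e^N$ by a deterministic map $q_s$ and multiplies $\Phi$ by at most $1/\delta$.

Do this for each slot in turn, recomputing $g$ each time. At the end every slot is deterministic, and
$$\Phi\le\delta^{-n|\mathcal E|}\cdot O(1/N)\longrightarrow0 .$$
The expected distortions are at most $\bar D_{ab}+\delta+d_{\max}\Phi$, which is at most $\bar D_{ab}+2\delta$ for large $N$.

**Step 3: count bits.** In slot $s=(e,t)$ the sender knows $x_s$, so it can send the index of $q_s(x_s)$ in the range of $q_s$. By Lemma 2 this takes at most
$$\frac{NC_e}{1-\delta}+O(\log N)$$
bits, and no bits if $C_e=0$. Any $T$ consecutive uses of a steady pipe carry at least $TC_e-1$ bits. Hence, for large $N$, each of the $n$ time steps can be executed in $T=\lfloor N/(1-2\delta)\rfloor$ uses of $\mathcal N_{\rm b}$. The rate is $NL/(nT)\ge(1-2\delta)L/n$, so (2) holds.

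### 4.2 From bit pipes to noisy channels

This is the usual channel coding argument. We stagger the copies so that the pipe schedule does not matter.

Put $k=\lceil n/\delta\rceil$ and $p=\lceil N/k\rceil$. Split $N$ copies of the code into $k$ batches of at most $p$ copies each. Batch $j$ executes its time step $t$ in round $j+t-1$, so there are $k+n-1$ rounds. In any round the active batches are at different time steps. Edge $e$ must therefore carry at most $p\sum_t m_{e,t}\le pnC_e$ bits in that round.

Send these bits with a channel code of length $T=\lceil(1+\delta)pn\rceil$. Edges of capacity zero have nothing to send. By Shannon's theorem and a union bound over the fixed number $(k+n-1)|\mathcal E|$ of transmissions, the probability of any decoding error is $o(1)$. When there is no error, the reconstructions are those of the pipe code. So the expected distortions are at most $\bar D_{ab}+o(1)$. The rate is
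$$\frac{NL}{(k+n-1)T}\longrightarrow\frac{k}{(k+n-1)(1+\delta)}\cdot\frac Ln\ \ge\ \frac{1}{(1+\delta)^2}\cdot\frac Ln\ >\ (1-2\delta)\frac Ln .$$
Thus (2) holds, and Theorem 1 is proved. ∎

## 5. Two complements

Jalali and Effros also extend separation to Gaussian links and to lossless demands. We give short proofs of such extensions. They are not needed for Theorem 1. In this section the source and reconstruction alphabets are finite, and pipes may use any schedule.

### Gaussian links

**Proposition 3.** *Theorem 1 remains true if some edges are additive white Gaussian noise channels, with noise variance $\sigma_e^2>0$, power constraint $\frac1n\sum_t\mathbb E X_{e,t}^2\le P_e$ for some $P_e>0$, and $C_e=\frac12\log(1+P_e/\sigma_e^2)$.*

In [1] the power constraint is imposed at each time separately. Such codes satisfy our constraint, so Proposition 3 contains the hard inclusion of [1, Theorem 4]. Unlike that proof, ours does not discretize the channel first.

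*Proof.* Section 4.2 applies unchanged, using Gaussian channel codes whose codewords all meet the power constraint [14]. We adapt Section 4.1.

For a Gaussian slot $s=(e,t)$, let $P_s=\mathbb E X_{e,t}^2$ in the given code. Put
$$G_s=\{x\in\mathbb R^N:\|x\|^2\le N(P_s+\eta)\},\qquad c_s=\frac N2\log\Big(1+\frac{P_s+\eta}{\sigma_e^2}\Big).$$
Every input distribution on $G_s$ gives mutual information at most $c_s$. By concavity of the logarithm, we can fix $\eta>0$ so that $\sum_t c_{(e,t)}\le(1+\delta)nNC_e$ for every Gaussian edge. Count $x_s\notin G_s$ as a failure too. By the law of large numbers, the initial failure probability is still $o(1)$.

When slot $s$ is to be replaced, let $\mu$ be the law of its input. By causality, $\mu$ does not depend on $V_s$. Let $g(x,y)\in[0,1]$ be the probability of failure, given the input $x$, when the output is forced to be $y$. Then
$$\Phi=\iint g(x,y)\,V_s(dy|x)\,\mu(dx).$$
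For a discrete slot, apply Lemma 2 to $\mu(x)g(x,y)$.

For a Gaussian slot, define "serves" as in Lemma 2, with an integral in place of the sum, and put $K=2^{(c_s+1)/(1-\delta)}$. Let $S\subseteq G_s$ have $\mu(S)>0$. Draw $X$ from $\mu(\cdot\,|S)$, let $Y$ be the channel output, and let $Y'$ be a copy of $Y$ independent of $X$. Let $\alpha\ge1-\delta$ and $\beta$ be the probabilities that $Y$ and $Y'$, respectively, serve $X$. Data processing for relative entropy gives
$$c_s\ge I(X;Y)\ge\alpha\log(1/\beta)-1,$$
so $\beta\ge1/K$. Hence some $y$ serves at least a fraction $1/K$ of the mass of $S$.

After at most $\lceil NK\rceil$ greedy picks, the unserved part of $G_s$ has mass at most $\exp(-N)$. Map each $x$ to the first picked output that serves it, or to $0$ if there is none. The complement of $G_s$ has mass at most $\Phi$, so the new failure probability is at most
$$\Phi/\delta+\Phi+\exp(-N).$$
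After all $n|\mathcal E|$ replacements, it is still $o(1)$.

A Gaussian edge now carries at most $\frac{1+\delta}{1-\delta}nNC_e+O(\log N)$ bits in total. Since $\frac{1+\delta}{1-\delta}<\frac1{1-2\delta}$, these fit in the $nT$ uses of Step 3. ∎

### Lossless demands

Call $(a,b)$ a *lossless pair* for $D$ if three conditions hold: $D_{ab}=0$; $d_{ab}(u,\hat u)=0$ exactly when $u=\hat u$; and $H(U_1^a\mid (U_1^v)_{v\ne a})>0$. These are the hypotheses of [1, Theorem 3]. The next proposition is the wireline case of that theorem, and follows its plan of appending a short correction. Together with Theorem 1, it gives separation for mixed lossy and lossless demands.

**Proposition 4.** *On $\mathcal N$ or $\mathcal N_{\rm b}$, any $D$ achievable at rate $\kappa$ remains achievable if we also require block error probability at most $\varepsilon$ for every lossless pair.*

*Proof.* Let $(a,b)$ be a lossless pair with $a\neq b$, the case $a=b$ being trivial. There is a directed path of positive-capacity edges from $a$ to $b$. Otherwise everything $b$ sees would be a function of independent noise and the sources other than $U^a$. Each reconstructed symbol would then be wrong with probability bounded away from $0$, contradicting $D_{ab}=0$.

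Fix a small $\eta>0$. Take a code whose rate and distortions are within $\eta$ of their targets, and in which the expected fraction of wrong symbols is at most $\eta^2$ for each lossless pair. By Markov's inequality, at most $\eta L$ symbols of $\hat U^{ab}$ are wrong, except with probability at most $\eta$.

Colour the possible source blocks of $a$ greedily, so that distinct blocks within Hamming distance $2\eta L$ get different colours. The number of colours is at most the size of a Hamming ball of that radius. A colour therefore takes $O(L\eta\log(1/\eta))$ bits for large $L$.

After running the code, forward the colour of the true block along the path, using channel codes on noisy links. At most one block of that colour lies within distance $\eta L$ of $\hat U^{ab}$, and $b$ outputs it if it exists. The block error probability is at most $\eta+o(1)$ as $L\to\infty$.

Doing this for every lossless pair takes extra time $O(L\eta\log(1/\eta))$ and leaves the other reconstructions unchanged. Let $\eta\to0$. ∎
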